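# Onn's flow criterion from the length of one vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onn proved that a digraph has a nowhere-zero $p$-flow if and only if, for some map $\psi$, the numbers of even and odd $\psi$-conformal dual $p$-flows differ. We give a short elementary proof. The differences "even minus odd" are the coordinates of a real vector whose squared length is a positive multiple of the number of nowhere-zero flows. The proof uses no polynomial ideals, roots of unity or Fourier analysis.

## 1. The theorem and its earlier proofs

Let $G=(V,E)$ be a finite digraph, with loops and parallel arcs allowed, whose underlying graph has $\kappa$ components. Let $p\ge 2$ be any integer.

A map $E\to\mathbb Z_p$ is a *flow* if inflow equals outflow at every vertex. It is a *dual flow* if its signed sum around every circuit is zero. Let $N(G)$ be the number of nowhere-zero flows.

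Let $\Psi$ be the set of maps $E\to\{0,\dots,p-2\}$. For $\psi\in\Psi$, a map $\phi:E\to\mathbb Z_p$ is *$\psi$-conformal* if $\phi(e)\in\{\psi(e),p-1\}$ for every arc $e$. It is *even* or *odd* according to the parity of $|\phi^{-1}(p-1)|$. Put
$$
c(\psi)=\#\{\text{even }\psi\text{-conformal dual flows}\}-\#\{\text{odd }\psi\text{-conformal dual flows}\}.
$$

**Theorem 1** (Onn [5, Theorem 1.2]). *$G$ has a nowhere-zero flow if and only if $c(\psi)\ne0$ for some $\psi\in\Psi$.*

**Earlier proofs.** I know of three.

- Onn [5] attaches a polynomial and a radical ideal to $G$. Evaluation at roots of unity and Hilbert's Nullstellensatz show that the polynomial lies outside the ideal exactly when $N(G)>0$. He then finds a monomial basis of the quotient ring and computes the normal form of the polynomial in it.
- Goodall [2, Section 3] derives and develops the criterion by Fourier analysis on finite abelian groups. His main tool is the Poisson summation formula.
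- Schauz [6] obtains the criterion as a special case of a theory for arbitrary submodules of $\mathbb Z_p^E$. He characterises the existence of nowhere-zero flows through Berlekamp's switching game and then studies normal forms for that game.

**What is new.** We observe that the numbers $c(\psi)$ are the coordinates, in a basis built from a regular simplex, of a vector of length $p^{|V|-\kappa}\sqrt{N(G)}$. Both directions of Theorem 1 then follow at once, because a vector is zero exactly when its length is zero. To my knowledge this proof has not appeared before. It also gives an exact formula for $N(G)$ in terms of the $c(\psi)$, and it works for dual flows with values in any finite group.

**Borrowed ideas.** Representing colours by the vertices of a regular simplex is standard for the Potts model [8]. The substitution in Step 1 below is the vector form of Onn's rule for reducing $x^{p-1}$. Computing a norm to decide vanishing is in the spirit of Alon and Tarsi [1], and Goodall [2, 4] obtains Tutte polynomial evaluations from sums of squares like the one in Step 2. The identity in Step 3 is classical (see [7] and [3, Section 1.3]), and we prove it in full. No result from these papers is assumed.

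## 2. The proof

Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

**Colourings.** For $\omega:V\to\mathbb Z_p$ and an arc $e=uv$, put $\delta\omega(e)=\omega(v)-\omega(u)$. Each $\delta\omega$ is a dual flow, and each dual flow $\phi$ equals $\delta\omega$ for exactly $p^\kappa$ maps $\omega$. Indeed, choose $\omega$ freely at one vertex of each component, and extend it uniquely so that $\delta\omega=\phi$ on a maximal forest. The circuit condition then gives $\delta\omega=\phi$ on the other arcs.

**The vector.** Let $s_0,\dots,s_{p-1}$ be the orthogonal projections of the standard basis vectors of $\mathbb R^p$ onto the hyperplane $H$ of vectors with coordinate sum zero, each multiplied by $\sqrt p$. They are the vertices of a regular simplex, and
$$
s_{p-1}=-(s_0+\dots+s_{p-2}),\qquad \langle s_a,s_b\rangle=p[a=b]-1 .
$$
They span $H$, so $s_0,\dots,s_{p-2}$ is a basis of $H$.

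For $\phi:E\to\mathbb Z_p$ let $s_\phi=\bigotimes_{e\in E}s_{\phi(e)}$. The vectors $s_\psi$ with $\psi\in\Psi$ form a basis of $H^{\otimes E}$, and inner products are computed factor by factor. Define
$$
X=\sum_{\omega:V\to\mathbb Z_p}s_{\delta\omega}.
$$

**Step 1: the coordinates of $X$.** In $s_\phi$, replace each factor $s_{p-1}$ by $-(s_0+\dots+s_{p-2})$ and expand. The result is the sum of the $s_\psi$ for which $\phi$ is $\psi$-conformal, with sign $+$ if $\phi$ is even and $-$ if $\phi$ is odd. Hence
$$
X=p^{\kappa}\sum_{\psi\in\Psi}c(\psi)\,s_\psi. \tag{1}
$$

**Step 2: the length of $X$.** Substituting $\sigma=\omega'-\omega$ gives
$$
\|X\|^2=\sum_{\omega,\omega'}\ \prod_{e\in E}\bigl(p[\delta\omega(e)=\delta\omega'(e)]-1\bigr)=p^{|V|}Z(G),
$$
where
$$
Z(G)=\sum_{\sigma:V\to\mathbb Z_p}\ \prod_{e=uv\in E}\bigl(p[\sigma(u)=\sigma(v)]-1\bigr).
$$

**Step 3: $Z(G)=p^{|V|}N(G)$.** We use induction on $|E|$. If every arc is a loop, which includes the case $E=\emptyset$, both sides equal $p^{|V|}(p-1)^{|E|}$.

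Otherwise take an arc $e=uv$ with $u\neq v$. Let $G-e$ and $G/e$ be the digraphs obtained by deleting and contracting $e$, keeping all other arcs. Expanding the factor of $e$ gives
$$
Z(G)=p\,Z(G/e)-Z(G-e)=p^{|V|}\bigl(N(G/e)-N(G-e)\bigr).
$$
Every flow of $G$ restricts to a flow of $G/e$. Conversely, a flow of $G/e$ has opposite surpluses at $u$ and $v$, so exactly one value on $e$ extends it to a flow of $G$. Sorting the nowhere-zero flows of $G/e$ by whether this value is nonzero or zero gives $N(G/e)=N(G)+N(G-e)$. This completes the induction.

**Conclusion.** By Steps 2 and 3,
$$
\|X\|^2=p^{2|V|}N(G). \tag{2}
$$
So $N(G)>0$ if and only if $X\neq0$. By (1), this holds if and only if some $c(\psi)\ne0$. $\qquad\blacksquare$

## 3. What the proof removes

Onn's and Goodall's arguments pass between flows and dual flows through roots of unity. To obtain an equivalence, one must also know that this passage loses no information. Onn gets this from the Nullstellensatz. One can use interpolation or Fourier inversion instead, but the argument still needs both a character sum and an inversion principle.

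The proof above needs neither. It does not even use the orthogonality of flows and dual flows. Flows enter only through the recurrence $N(G/e)=N(G)+N(G-e)$, and positivity of the Euclidean norm does the work of inversion.

## 4. Further consequences

Nothing in this section is needed for Theorem 1. It shows that the same argument gives more than the theorem and recovers the other theorems of [5].

### An exact count

Substituting (1) into (2) gives the following.

**Corollary 2.**
$$
\sum_{\psi,\psi'\in\Psi}c(\psi)\,c(\psi')\prod_{e\in E}\bigl(p[\psi(e)=\psi'(e)]-1\bigr)=p^{2(|V|-\kappa)}N(G).
$$

In Onn's running example, $p=3$ and $G$ has two vertices and three arcs $v_1v_2,\ v_2v_1,\ v_1v_2$. The nonzero values of $c$ are
$$
c(000)=c(010)=c(110)=c(011)=1,\qquad c(101)=-1.
$$
The terms with $\psi=\psi'$ contribute $40$ and the others contribute $-22$. The total is $18=3^2\cdot2$, and $G$ does have exactly two nowhere-zero flows.

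### Arbitrary finite groups

Let $\Gamma$ be any group of order $p$, not necessarily abelian, and fix $b\in\Gamma$. A *dual $\Gamma$-flow* is a map $E\to\Gamma$ of the form $\delta\omega(uv)=\omega(u)^{-1}\omega(v)$ with $\omega:V\to\Gamma$. For abelian $\Gamma$ this agrees with the definition by circuits, by the forest argument in Section 2. Define $\Psi$, conformality, parity and $c(\psi)$ as before, with $\Gamma$ and $b$ in place of $\mathbb Z_p$ and $p-1$.

**Theorem 3.** *Let $A$ be any abelian group of order $p$. Theorem 1 and Corollary 2 hold with flows taking values in $A$ and dual flows taking values in $\Gamma$.*

*Proof.* Index the simplex by $\Gamma$, with $s_b$ in the role of $s_{p-1}$. For $\omega,\omega':V\to\Gamma$ put $\sigma(v)=\omega'(v)\omega(v)^{-1}$. For each arc $e=uv$,
$$
\delta\omega(e)=\delta\omega'(e)\iff\sigma(u)=\sigma(v).
$$
This gives Step 2. It also shows that $\delta\omega=\delta\omega'$ exactly when $\sigma$ is constant on each component. So each dual $\Gamma$-flow arises from $p^\kappa$ maps $\omega$, and Step 1 is unchanged. Finally, $Z(G)$ depends only on the number of colours, and Step 3 applies word for word to $A$-valued flows. $\blacksquare$

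The case $\Gamma=A=\mathbb Z_2\times\mathbb Z_2$ and $b=(1,1)$ is Onn's four-flow criterion [5, Theorem 4.7].

### Onn's polynomial statements

Let $I\subseteq\mathbb C[x_e:e\in E]$ be the ideal generated by the polynomials $1+x_e+\dots+x_e^{p-1}$, and let
$$
f=\prod_{v\in V}\ \sum_{i=0}^{p-1}\Bigl(\prod_{e\text{ with head }v}x_e\prod_{e\text{ with tail }v}x_e^{p-1}\Bigr)^{i}.
$$
Write $x^\phi=\prod_e x_e^{\phi(e)}$.

**Corollary 4** ([5, Theorems 2.1 and 3.3, Remark 3.4]). *The monomials $x^\psi$ with $\psi\in\Psi$ form a basis modulo $I$, and*
$$
f\equiv p^\kappa\sum_{\psi\in\Psi}c(\psi)\,x^\psi\pmod I.
$$
*In particular, $f\notin I$ if and only if $G$ has a nowhere-zero flow.*

*Proof.* The quotient by $I$ is the tensor product of the rings $\mathbb C[x_e]/(1+x_e+\dots+x_e^{p-1})$. Each has basis $1,x_e,\dots,x_e^{p-2}$, by division with remainder.

As in [5], expand $f$ by choosing an exponent $i=\omega(v)$ at each vertex. Since $x_e^p\equiv1$, this gives $f\equiv\sum_\omega x^{\delta\omega}$. Since $x_e^{p-1}\equiv-(1+\dots+x_e^{p-2})$, Step 1 applies with $x_e^a$ in place of $s_a$ and gives the congruence. The last assertion now follows from Theorem 1. $\blacksquare$

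The four-flow versions [5, Theorems 4.1 and 4.6] follow in the same way from Theorem 3. There the role of the $s_a$ is played by $1,x_e,y_e,x_ey_e$, whose sum lies in Onn's ideal.

## References

1. N. Alon and M. Tarsi, A note on graph colorings and graph polynomials, *J. Combin. Theory Ser. B* 70 (1997), 197–201.
2. A. J. Goodall, Parity, eulerian subgraphs and the Tutte polynomial, *J. Combin. Theory Ser. B* 98 (2008), 599–628; arXiv:0707.2306.
3. A. J. Goodall, Edge colouring models for the Tutte polynomial and related graph invariants, arXiv:0707.2297.
4. A. J. Goodall, Graph polynomials and Tutte–Grothendieck invariants: an application of elementary finite Fourier analysis, arXiv:0806.4848.
5. S. Onn, Nowhere-zero flow polynomials, *J. Combin. Theory Ser. A* 108 (2004), 205–215; arXiv:math/0309347. Theorem numbers refer to the arXiv version.
6. U. Schauz, Colorings and nowhere-zero flows of graphs in terms of Berlekamp's switching game, *Electron. J. Combin.* 18(1) (2011), P65.
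7. W. T. Tutte, A contribution to the theory of chromatic polynomials, *Canad. J. Math.* 6 (1954), 80–91.
8. F. Y. Wu, The Potts model, *Rev. Mod. Phys.* 54 (1982), 235–268.
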